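# Waiting times and arbitrary sets of singular times in the viscous Hamilton-Jacobi equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The viscosity solution of the Cauchy-Dirichlet problem for $u_t-\Delta u=|\nabla u|^p$, $p>2$, is global. At any given time it is classical, or has lost its boundary condition, or is singular while still vanishing on the boundary. In one space dimension, Mizoguchi and Souplet proved that there are only finitely many times of the third kind. We determine all possible partitions of the time axis into these three sets in every dimension $n\ge2$. Apart from the obvious restrictions, every partition occurs, and it does so in $C^\infty$ domains arbitrarily close to any given one. In particular, waiting times exist, the boundary condition can be lost and recovered infinitely often, and every compact subset of $(0,\infty)$ is the set of singular times of some solution in a smooth strictly convex domain.

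## 1. Introduction and main results

### 1.1. Problem

Let $p>2$ and let $\Omega\subset\mathbb R^n$ be a bounded domain of class $C^\infty$. This paper concerns the problem

$$u_t-\Delta u=|\nabla u|^p\ \text{ in }\Omega\times(0,\infty),\qquad u=0\ \text{ on }\partial\Omega\times(0,\infty),\qquad u(\cdot,0)=\phi, \tag{1.1}$$

where $\phi\in\mathcal X=\{\phi\in C^1(\overline\Omega):\phi\ge0,\ \phi|_{\partial\Omega}=0\}$.

The classical solution may break down through gradient blow-up (GBU) on the boundary. By [BDL], it continues as a unique global viscosity solution $u\in C(\overline\Omega\times[0,\infty))$. This solution may undergo loss of boundary conditions (LBC) [PS2, QR], but it is classical again for large $t$ [PZ]. Its history is recorded by the sets

$$\mathcal C_u=\{t>0:\ u\text{ is a classical solution, boundary condition included, near time }t\},$$

$$\mathcal L_u=\{t>0:\ \max_{\partial\Omega}u(\cdot,t)>0\},\qquad \mathcal T_u=(0,\infty)\setminus(\mathcal C_u\cup\mathcal L_u).$$

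By the facts just recalled, the pair $(\mathcal C,\mathcal L)=(\mathcal C_u,\mathcal L_u)$ satisfies:

$$\mathcal C,\mathcal L\subset(0,\infty)\text{ are open and disjoint, and }\mathcal C\supset(0,t_*)\cup(t^*,\infty)\text{ for some }t_*,t^*>0. \tag{1.2}$$

For $n=1$, Porretta and Souplet [PS3] described these sets for a special class of data. Mizoguchi and Souplet [MS1] then proved that the set $\mathcal T_u$ of transition times is always finite, and that every finite succession of classical and LBC phases occurs. In particular there is no *waiting time*: after GBU, the solution immediately loses its boundary condition or is immediately regularized. Rates and profiles were classified in [MS2].

These results rest on the zero number and extend to radial situations. In general domains, [MS1] gives solutions with at least any given finite number of losses and recoveries. Rates and profiles of GBU for $n\ge2$ are studied in [PS1, AS, FPS], and related Liouville theorems in [ChS]. To our knowledge, the two basic questions of [MS1], finiteness of the transition times and absence of waiting times, have remained open for $n\ge2$.

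### 1.2. Results in dimension two and higher

Both questions have a negative answer. In fact, (1.2) is the only restriction.

**Theorem 1.1.** *Let $p>2$, $n\ge2$, and let $(\mathcal C,\mathcal L)$ satisfy (1.2). Let $\Omega_0$ be any bounded $C^\infty$ domain, $k\in\mathbb N$ and $\delta>0$. There exist*

* *a $C^\infty$ domain $\Omega$, obtained by adding to a local graph of $\partial\Omega_0$ a function supported in a ball of radius $\delta$ and of $C^k$ norm less than $\delta$,*
* *initial data $\phi\in\mathcal X$ and a number $\lambda>0$,*

*such that the solution of (1.1) satisfies*
$$\mathcal C_u=\lambda\,\mathcal C,\qquad \mathcal L_u=\lambda\,\mathcal L .$$
*Moreover, for each $t\in\mathcal T_u$ there is exactly one boundary point near which $\nabla u(\cdot,t)$ is unbounded.*

Taking a ball for $\Omega_0$ and using the scaling of the equation, we get a complete characterization.

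**Corollary 1.2.** *Let $p>2$ and $n\ge2$. A pair $(\mathcal C,\mathcal L)$ equals $(\mathcal C_u,\mathcal L_u)$ for some solution of (1.1) in some bounded $C^\infty$ domain if and only if (1.2) holds. The domain may be taken strictly convex.*

**Corollary 1.3.** *For $p>2$ and $n\ge2$, each of the following occurs in a smooth strictly convex domain.*

*(i) (Waiting time.) The solution is classical for $t<1$. For $1\le t\le2$ it is singular but vanishes on the boundary. After $t=2$ it is regularized, or it loses its boundary condition, as one prefers.*

*(ii) The solution loses and recovers its boundary condition infinitely many times, or bounces infinitely many times in the sense of [MS1].*

*(iii) The solution never loses its boundary condition, and its set of singular times is any prescribed compact subset of $(0,\infty)$.*

**Remark 1.1.** The domain depends on $(\mathcal C,\mathcal L)$, and our perturbation is not analytic. We do not know whether $\mathcal T_u$ can be infinite in an analytic domain. Theorem 1.1 is in the spirit of the constructions of prescribed singular sets, after a small smooth change of metric, for minimal hypersurfaces [Si] and mean curvature flow [Ts]. Here the prescribed set is a set of times, while the perturbation is independent of time.

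### 1.3. Application to stochastic control

The solution of (1.1) is the value function of a controlled Brownian motion which collects the reward $\phi$ if it has not left $\Omega$ by the horizon $t$ (see [BDL, MS1]). Thus $\mathcal L_u$ is the set of horizons for which starting at the boundary can be profitable. By Corollary 1.2, it can be any relatively compact open subset of $(0,\infty)$.

### 1.4. Ideas of proofs

Near the boundary, $u$ is close to a one-dimensional steady state. The parameter $W$ of this steady state is positive where the boundary condition is lost and negative where $u$ is regular. We arrange that $W(\cdot,t)$ has a nondegenerate maximum $m(t)$ at a point $\gamma(t)$ which *moves* along the boundary. The sign of $m(t)$ decides the type of the time $t$.

Displacing the boundary by $h$ changes $W$, to leading order, by a fractional Laplacian of $h$. Since $\gamma$ moves, a function $h$ of space can control the function $m$ of time.

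The main difficulty is to obtain $h\in C^\infty$, because $W$ cannot be expected to be smooth. We prove instead that wherever $m$ is small, $m$ is close to a smooth function, with an error much smaller than its size (Proposition 5.1). This gain drives an iteration with smoothing, in the manner of Nash and Moser, on shrinking neighborhoods of the prescribed transition set.

Several ingredients are borrowed. The linearization at the singular steady state goes back to [HV] and was used for (1.1) in [MS2]. The quadratic behavior of $W$ corresponds to the tangential profile of [PS1]. The kernel in Lemma 4.4 comes from [CS]. Section 6 uses a topological shooting argument, as in [HV, MZ].

## 2. Preliminary results I: comparison, gradient estimates and the boundary layer

We write $\mathcal Nv=v_t-\Delta v-|\nabla v|^p$ and
$$\beta=\tfrac1{p-1},\qquad\alpha=1-\beta,\qquad U(y)=\alpha^{-1}\beta^\beta y^\alpha .$$
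Then $-U''=U'^p$ and $pU'^{p-1}=(1+\beta)/y$. For $\lambda\in\mathbb R$, define the steady state
$$U(y,\lambda)=U(y+k_\lambda)+\lambda\ge0,\qquad\text{where } U(k_\lambda)=\max(-\lambda,0).$$
For $y>0$,
$$0<\partial_\lambda U\le1,\qquad\lambda\le U(y,\lambda)-U(y)\le\min\{\lambda_+,\ \lambda+k_\lambda U'(y)\}. \tag{2.1}$$

We denote by $d$ the distance to the boundary, by $P$ the projection onto it and by $\nu$ the inner normal, and we set $\hat d=\min(d,1)$. We fix a smooth nonincreasing $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. The letter $\theta$ denotes positive exponents which depend only on $p$ and may decrease from line to line.

We use the following facts ([PS3, Section 3], [MS1, Section 2]). The solution $u$ is nonnegative and classical in the interior, and $\phi\mapsto u$ is an order preserving contraction in $L^\infty$. The comparison principle holds on subdomains of $\Omega$, and on $\partial\Omega$ a supersolution need only be nonnegative.

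The next lemma is a standard Bernstein estimate (cf. [SZ, ChS]).

**Lemma 2.1.** *If $\mathcal Nu=0$ and $\operatorname{osc}u\le Mr^\alpha$ in a parabolic cylinder of radius $r$, then $|\nabla u|\le C(M)r^{-\beta}$ in the cylinder of half size. The same holds in a cylinder truncated at $t=0$, provided $|\nabla\phi|\le Mr^{-\beta}$ there.*

*Proof.* Scale to $r=1$. Let $g=|\nabla u|$ and $\mathcal P=\partial_t-\Delta-pg^{p-2}\nabla u\cdot\nabla$. Then $\mathcal Pg\le0$ where $g>0$, and $\mathcal Pu=-(p-1)g^p$. Let $\zeta$ be a cutoff. At an interior maximum of $\zeta^2g+Ku$ where $\zeta^2g\ge1$, we have $|\nabla\zeta^2||\nabla g|\le Cg+CKg^{3/2}$. Hence $0\le C_0g^p+CKg^{3/2}-Kg^p$ at this point. Take $K=2C_0$. ∎

The difference of two such solutions solves a linear equation with drift $O(1/r)$. Its gradient is therefore bounded by $C/r$ times its supremum. Applying this to $u$ and $0$ on cylinders of radius comparable to $d$, we obtain:

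$$\text{if }u\le Mr^{-\beta}d\text{ in a boundary cylinder of radius }r,\text{ then }|\nabla u|\le Cr^{-\beta}\text{ and }u\text{ is classical in half of it.} \tag{2.2}$$

The linearization of $\mathcal N$ at $U$ is
$$\mathcal B=\partial_t-\Delta_x-\partial_y^2-\frac{1+\beta}{y}\,\partial_y .$$

**Lemma 2.2.** *Let $0<\kappa<1/4$. Suppose that $|v|\le1$ and $|\mathcal Bv|\le\delta y^{-2}$ in $\{|x|\le1,\ \kappa\le y\le1,\ -1\le t\le0\}$. There is a smooth function $\tilde v$ on $\{|x|\le\frac12,\ 0\le y\le\frac12,\ -\frac14\le t\le0\}$, with universal bounds on all derivatives, such that $\tilde v_y=0$ at $y=0$ and*
$$|v-\tilde v|\le2(\kappa/y)^\beta+\beta^{-1}\delta|\log y|\qquad(y\ge\kappa).$$

The proof is given in the Appendix. The next lemma recovers $u$ in a thin boundary layer from its values on top of the layer.

**Lemma 2.3.** *Assume $|D^2d|\le\varepsilon\le1$ in $\{d<1\}$. There are $c_0,C>0$ with the following property. Let $X_1\in\partial\Omega$, $\kappa\le c_0r\le c_0^2$, and*
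$$|\lambda|,\,e\le M\le c_0\kappa^\alpha,\qquad\varepsilon\kappa^{1+\alpha}\le c_0M.$$
*Suppose that $|u-U(d)|\le M$ in the box $\{d\le\kappa,\ |PX-X_1|\le r,\ t_1-r^2\le t\le t_1\}$, and that $|u-U(\kappa)-\lambda|\le e$ on its top $\{d=\kappa\}$. Then*
$$U(y,\lambda-e')\le u(X_1+y\nu,t_1)\le U(y,\lambda+e')\qquad(0\le y\le\kappa),$$
*where $e'=e+C(M\kappa^2r^{-2}+\varepsilon\kappa^{1+\alpha}+M^{1/\alpha}\kappa^{-\beta})$.*

*Proof.* Set
$$\delta=C_1(M\kappa^{2-\alpha}r^{-2}+\varepsilon\kappa),\qquad\Psi=10Mr^{-2}(|PX-X_1|^2+t_1-t),$$
$$V^\pm=(1\mp\delta)\,U(d,\lambda\pm e')\pm\Psi .$$
For $c_0$ small we have $e'\le2M$ and $\delta U(2\kappa)\le M$. Write $U'=U'(d+k_{\lambda\pm e'})\ge c\kappa^{-\beta}$. Since $\nabla\Psi\perp\nabla d$,
$$\pm\mathcal NV^\pm\ge c\delta U'^p-C\varepsilon U'-CMr^{-2}-CM^2r^{-2}U'^{p-2}>0$$
for $C_1$ large. By (2.1), $V^-\le u\le V^+$ on the top and lateral sides of the box and at its initial time. On $\partial\Omega$ we have $V^+\ge0$, and also $V^-\le0$ if $\lambda\le e'$.

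If $\lambda>e'$, replace $d$ by $d-\varsigma$ in $V^-$ and work in $\{d\ge\varsigma\}$. There $u-V^-$ has no minimum on $\{d=\varsigma\}$, because $V^-$ has infinite slope. Then let $\varsigma\to0$.

In all cases $V^-\le u\le V^+$, and $\Psi$ vanishes on the normal at $(X_1,t_1)$. ∎

For $X_1\in\partial\Omega$ we define the *extended trace*
$$\mathsf W(X_1,t)=\inf\{\lambda:\ u(X_1+y\nu,t)\le U(y,\lambda)\text{ for all small }y>0\}.$$
In the situation of Lemma 2.3, $|\mathsf W(X_1,t_1)-\lambda|\le e'$.

## 3. Preliminary results II: a family of solutions with a moving maximum

### 3.1. The reference solution

Fix an integer $s\ge2$ and write $\tau=t-1$, $\zeta(t)=1-e^{1-t}$. Let $\psi$ be a function on $\mathbb R^{n-1}$ with $\psi(0)=1$ whose Fourier transform is smooth, even, nonnegative and compactly supported. For a large integer $\omega_0$ and $\mathbf c=(c_0,\dots,c_{2s-1})$, set

$$W_{\mathbf c}(x,t)=-\zeta^{2s}-e^{\omega_0(1-t)}\Big[\,|x\psi(x)-\zeta e_1|^2+(1-\psi(x))^{s+1}\Big]+\sum_{i<2s}c_i\,p_i(\zeta).$$

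Here $p_0=1$ and the $p_i$ are polynomials with $p_i(\zeta)=\tau^i+O(\tau^{2s+1})$. We have $W_0\le-\zeta^{2s}$, the function $-W_0(x,1)$ is comparable to $\min(|x|^2,1)$, and
$$W_0=-|x-\tau e_1|^2+O\big((|x|+|\tau|)^3\big).$$
For small $\tau$, the maximum of $W_{\mathbf c}(\cdot,t)$ is attained on a smooth curve $\gamma_*(t)=\tau e_1+O(\tau^2)$, and
$$\max_xW_{\mathbf c}(x,t)=\sum_{i<2s}c_i\tau^i-\tau^{2s}+O(|\tau|^{2s+1}). \tag{3.1}$$

The function $W_{\mathbf c}$ is a finite sum of terms $e^{-\omega t}$ with $\omega\ge0$, and of terms $e^{-\omega t}f(x)$ with $\hat f\in C_c^\infty(\{|\xi|^2<\omega\})$. Let
$$\mathsf j(y)=c\int_{-1}^1\cos(y\varsigma)(1-\varsigma^2)^{(\beta-1)/2}d\varsigma,\qquad\mathsf j(0)=1.$$
Each mode $e^{-\omega t+i\xi\cdot x}\,\mathsf j\big(y\sqrt{\omega-|\xi|^2}\big)$ solves $\mathcal Bw=0$. Hence $W_{\mathbf c}$ is the trace at $y=0$ of a solution
$$w_{\mathbf c}=w^\infty_{\mathbf c}(y,t)+w^1(x,y,t)$$
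of $\mathcal Bw=0$ which is even in $y$ and has bounded derivatives for $t\ge0$.

At spatial infinity $w^1$ tends to $0$, and $w_{\mathbf c}^\infty$ tends to a constant $\bar w$, together with their derivatives. Also $w_0\to-1$ uniformly as $t\to\infty$. Fix $T>2$ such that $w_0(\cdot,T)\le-1/2$.

### 3.2. Domains and initial data

We choose, in this order, $\varepsilon$ small, $R_1$ large and $R$ large, and we put
$$\vartheta=1/|\log\varepsilon|,\qquad I=[1-\vartheta,1+\vartheta].$$
Write $X=(x,x_n)$, and assume that $0\in\partial\Omega_0$ with inner normal $e_n$. In $B_{10}$, the domain $\Omega_*=R\Omega_0$ is an epigraph $\{x_n>g_*(x)\}$. Let $\Omega_h$ be the domain obtained by replacing $g_*$ with $g_*+\varepsilon h$, and write
$$[x,z]=(x,\ g_*(x)+\varepsilon h(x)+z).$$
A pair $(h,\mathbf c)$ is *admissible* if $h$ is smooth and supported in $\{|x|\le1\}$, $\|h\|_{C^6}\le1/R$, and $|\mathbf c|\le2\vartheta$.

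Constants $C,c$ are independent of $\varepsilon,R_1,R$ and of the admissible pair. Constants $C_\varepsilon$ may depend on $\varepsilon,R_1,R$. The symbol $o(1)$ refers to $\varepsilon\to0$.

Let $\bar U$ be a smooth concave truncation of $U$, equal to $U$ on $[0,R_1]$ and constant beyond $2R_1$, with $|\bar U''|\le CR_1^{\alpha-2}$ beyond $R_1$. Define the corrected distance
$$\eta=d-\chi(d)\,\frac{d^2\Delta d}{2(1+\alpha)} .$$
The coefficient is chosen to cancel the zero order term of the bracket in
$$\mathcal NU(\eta)=U'(\eta)\Big[\frac\beta\eta\big(|\nabla\eta|^2-|\nabla\eta|^p\big)-\Delta\eta\Big].$$
So for $R_1$ and $R$ large,
$$|\mathcal N\bar U(\eta)|\le\varepsilon^2\hat d^{\,\alpha},\qquad|\eta-d|\le\varepsilon^2\hat d^{\,2}. \tag{3.2}$$

With $d_*$ the signed distance to $\partial\Omega_*$, set
$$\hat w_{\mathbf c}=\bar w+\chi(d_*/R_1)\big(w^\infty_{\mathbf c}(d_*,t)-\bar w\big)+\chi(|X|/R_1)\,w^1(x,d_*,t),$$
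$$\phi_{\mathbf c}=\varepsilon\,\Xi\big(\varepsilon^{-1}\bar U(d_*)+\hat w_{\mathbf c}(\cdot,0)\big).$$
Here $\Xi$ is smooth and convex, vanishes on $(-\infty,-\frac12]$, and is the identity on $[\frac12,\infty)$. Since $W_0(\cdot,0)\le-1$, the function $\phi_{\mathbf c}$ vanishes for $d_*\le c\varepsilon^{1/\alpha}$. Thus $\phi_{\mathbf c}\in C_c^\infty(\Omega_h)$ for all admissible $h$.

Let $u$ be the solution in $\Omega_h$ with data $\phi_{\mathbf c}$, and put
$$w=\varepsilon^{-1}\big(u-\bar U(\eta)\big),\qquad W=\varepsilon^{-1}\mathsf W,\qquad m(t)=\sup_{\partial\Omega_h}W(\cdot,t).$$
We identify $x$ with the boundary point $[x,0]$.

**Proposition 3.1.** *For $t\le T$ we have $|w|\le C$, and $|w-\hat w_{\mathbf c}|\le C\varepsilon^\theta$ where $d\ge\varepsilon^{1/8}$. For $\frac14\le t\le T$ we have $|W-\hat w_{\mathbf c}|\le C\varepsilon^\theta$ on the boundary, and*
$$U\big(d,\varepsilon(W-C\varepsilon^\theta)\big)\le u\le U\big(d,\varepsilon(W+C\varepsilon^\theta)\big)\qquad(d\le\varepsilon^{1/8}),$$
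*with $W$ evaluated at $(PX,t)$. If $w^\sharp$ corresponds to lowering $c_0$ by $\lambda>0$, then $0\le w-w^\sharp\le\lambda$, and $w-w^\sharp\ge(1-C\varepsilon^\theta)\lambda$ where $d\ge\varepsilon^{1/8}$ and $t\le T$.*

*Proof.* Comparison with $\bar U(\eta)\pm C\varepsilon(1+t)$ gives $|w|\le C$.

Let $\kappa=\varepsilon^{1/4}$. In $\{d\ge\kappa\}$, Lemma 2.1 and linear estimates give $|\nabla w|\le C/\hat d$. There $w$ solves
$$w_t-\Delta w-b\cdot\nabla w=O(\varepsilon),\qquad b=p\,\bar U'(d)^{p-1}\nabla d+O(\varepsilon^{1/2}).$$
The function $\hat w_{\mathbf c}$ solves the same equation up to $O(\varepsilon^{1/2})$, and the initial values differ by $O(\varepsilon)$.

The function $\Theta=\chi(d)d^{-\beta/2}$ satisfies $-\Delta\Theta-b\cdot\nabla\Theta\ge-C$. Hence
$$|w-\hat w_{\mathbf c}|\le C\kappa^{\beta/2}(\Theta+1+t).$$
The same barrier applies to $1-(w-w^\sharp)/\lambda$, which vanishes initially in $\{d\ge\kappa\}$. The remaining assertions follow from Lemma 2.3 with height $\varepsilon^{1/8}$, radius $\varepsilon^{1/16}$ and $M=C\varepsilon$. ∎

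### 3.3. Structure at small scales

Let $Z=(X_0,t_0)$ be a boundary point with $t_0\in I$, and let $\mathcal Q_r(Z)=(B_r(X_0)\cap\overline\Omega_h)\times(t_0-r^2,t_0]$. We call $Z$ *$\rho$-critical* if
$$|w|\le\Lambda r^2\text{ in }\mathcal Q_r(Z)\quad\text{for all }r\in[\rho,\tfrac12].$$
Constants may depend on $\Lambda$, which will always be bounded. Points within parabolic distance $C\rho$ of $Z$, at times not later than $t_0$, are then $\rho$-critical too.

Near $Z$, let $y=(X-X_0)\cdot\nu(X_0)$ and take $\mathcal B$ in the corresponding coordinates. If $|w|\le\Lambda r^2$ in $\mathcal Q_{2r}(Z)$, then $|u-U(y)|\le Cr^2y^{-\beta}$ for $y\ge Cr^2$. By Lemma 2.1 and the remark following it,
$$\nabla u=U'(y)\big(\nu+O(r^2/y)\big)\quad\text{in }\mathcal Q_r(Z)\cap\{y\ge Cr^2\}. \tag{3.3}$$
The function $U(\eta)$ also satisfies (3.3). In the equation for the difference of two functions satisfying (3.3), the drift equals $\frac{1+\beta}{y}\big(\nu+O(r^2/y)\big)$.

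**Lemma 3.2.** *Let $\theta_0=\alpha\beta/16$, let $r=\bar r^{\,1+\theta_0}$ be small, and suppose $|w|\le\Lambda\bar r^2$ in $\mathcal Q_{\bar r}(Z)$. There is a polynomial $\Pi$, of degree at most two in $X$ plus a multiple of $t$, with $\partial_\nu\Pi(Z)=0$ and $|\partial_t\Pi|\le C$, such that the following hold in $\mathcal Q_r(Z)$ with $\varpi=Cr^{2+\theta}$:*

*(i) $|w-\Pi|\le\varpi$ where $d\ge r^{3/2}$, and $|w|\le\sup_{\mathcal Q_r}|\Pi|+\varpi$ everywhere;*

*(ii) $|W-\Pi|\le\varpi$ on the boundary;*

*(iii) $U(d,\varepsilon(W-\varpi))\le u\le U(d,\varepsilon(W+\varpi))$ where $d\le r^2$, with $W$ evaluated at $(PX,t)$;*

*(iv) $|w([x,r^{1+\alpha/4}],t)-W(x,t)|\le\varpi$.*

*Proof.* Let $\kappa_0=\bar r^{\,2-\alpha/4}$ and $\kappa=\bar r^{\,2-\alpha/2}\in[r^2,r^{3/2}]$. By (3.2), (3.3) and $|\nabla w|\le C\bar r^2/y$,
$$|\mathcal Bw|\le C\bar r^{\,2+\alpha/4}y^{-2}\quad\text{in }\mathcal Q_{\bar r/2}\cap\{y\ge\kappa_0\}.$$
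Lemma 2.2, rescaled, gives a smooth $\tilde w$ with $|w-\tilde w|\le C\bar r^{\,2+4\theta_0}$ for $y\ge\kappa/2$. Let $\Pi$ be its Taylor polynomial of parabolic degree two at $Z$. In $\mathcal Q_{4r}$ we have $|\tilde w-\Pi|\le Cr^3/\bar r$ and $|\nabla\Pi|\le C\bar r$. This gives the first part of (i).

At each boundary point $Z_1\in\mathcal Q_{2r}$, apply Lemma 2.3 with height $\kappa$, radius $\bar r^{\,5/4}$, $M=C\varepsilon\bar r^2$ and $\lambda=\varepsilon\Pi(Z_1)$. We have $e\le C\varepsilon r^{2+\theta}$. The other terms of $e'$ are bounded by $C\varepsilon$ times
$$\bar r^{\,5/2},\qquad\bar r^{\,2+\alpha},\qquad\bar r^{\,2+\alpha\beta/2},$$
respectively. This proves (ii), (iii) and, by (2.1), the rest of (i). Finally (iv) follows from (i), (ii) and $|\nabla\Pi|\le C\bar r$. ∎

**Proposition 3.3.** *For $t\in I$ we have $m(t)=o(1)$. There are a point $\gamma(t)=o(1)$ with $W(\gamma(t),t)\ge m(t)-|m(t)|^{3/2}$, and a symmetric matrix $Q(t)$ with $|Q(t)-\mathrm{Id}|\le\frac14$, such that the following holds. For every $r\in(0,\frac12]$ with $r^2\ge|m(t)|$, the point $(\gamma(t),t)$ is $r$-critical and*
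$$\big|W(x,t)-m(t)+Q(t)(x-\gamma(t))\cdot(x-\gamma(t))\big|\le Cr^{2+\theta}\qquad(|x-\gamma(t)|\le r). \tag{3.4}$$
*Moreover, $t\in\mathcal L_u$ if $m(t)>0$, and $t\in\mathcal C_u$ if $m(t)<0$. If $m(t)=0$, then $t\in\mathcal T_u$ and $\gamma(t)$ is the only singular point at time $t$.*

*Proof.* By Proposition 3.1, $m(t)=o(1)$. Let $0<\rho=o(1)$ with $\rho^2\ge|m(t)|$, and pick $x_0$ with $W(x_0,t)\ge m(t)-\rho^3$. Then $x_0=o(1)$. Put $Z=([x_0,0],t)$, $H_0=D^2w_0(0,1)$ and $\Lambda_0=|H_0|+3$.

We show by induction over dyadic $r\ge\rho$ that $|w|\le\Lambda_0r^2$ in $\mathcal Q_r(Z)$, and that (i) and (ii) of Lemma 3.2 hold with a polynomial $\Pi_r$ satisfying
$$|D^2\Pi_r-H_0|+|\partial_t\Pi_r|\le\tfrac1{10}.$$
Fix $r_1$ small. For $r\in[r_1,r_1^{1/2}]$ and $\varepsilon$ small, Proposition 3.1 gives this with the quadratic form of $\frac12H_0$ centered at $Z$.

For smaller $r$, the induction hypothesis at scale $\bar r$ allows us to apply Lemma 3.2. By (i), $\Pi_r-\Pi_{2r}=O(r^{2+\theta})$ on $\mathcal Q_r\cap\{d\ge r/2\}$. So their coefficients of parabolic order two differ by $O(r^\theta)$, and these differences sum to $O(r_1^\theta)$.

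Since $\partial_\nu\Pi_r(Z)=0$, (ii) gives, for $|\xi|\le r/2$,
$$W(x_0+\xi,t)=m(t)+g\cdot\xi-Q_r\xi\cdot\xi+O(r^{2+\theta}),\qquad|Q_r-\mathrm{Id}|\le\tfrac14 .$$
As $W\le m(t)$, taking $|\xi|=r^{1+\theta/2}$ yields $|g|\le Cr^{1+\theta/2}$. Now (i) gives $|w|\le\Lambda_0r^2$, which closes the induction.

If $m(t)\ne0$, take $\rho^2=|m(t)|$, $\gamma(t)=x_0$, and for $Q(t)$ the last matrix $Q_r$. If $m(t)=0$, let $\rho\to0$ and take limits along a subsequence. This proves (3.4).

If $m(t)>0$, then $u(\gamma(t),t)>0$ by (iii).

Let $m(t)\le0$, and consider a boundary point with $r=|m(t)|^{1/2}+|x-\gamma(t)|>0$. If $r$ is small, then (3.4), (ii) and (iii) give $u\le U(d,-c\varepsilon r^2)$ in a backward neighborhood of this point. Otherwise Proposition 3.1 gives a similar bound. By (2.2), $u$ is classical there. For $m(t)<0$ this covers the whole boundary, and local existence gives $t\in\mathcal C_u$.

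For $m(t)=0$ it covers all points except $\gamma(t)$. At that point, (iii) with $r\to0$ shows that $u=0$ and that the normal slope is infinite. ∎

## 4. Dependence on the domain

Let $(h,\mathbf c)$ and $(h',\mathbf c')$ be admissible. Primes refer to the second solution. Put $\dot h=h'-h$ and, for $|x|\le2$, $0\le z\le1$, $t\le T$,
$$v(x,z,t)=\varepsilon^{-1}\big(u'([x,z]',t)-u([x,z],t)\big).$$
From the definition of $\eta$,
$$\big|w'([x,z]',t)-w([x,z],t)-v(x,z,t)\big|\le C\|\dot h\|_{C^2}\,z^\alpha. \tag{4.1}$$

**Lemma 4.1.** *Let $t\in I$ and let $\rho$ be small. Assume $|m(t)|\le\rho^2$, $|v|\le\rho^2$ and $\|\dot h\|_{C^2}\le\rho^{2-\alpha/2}$. Then $(\gamma(t),t)$ is $\rho$-critical for $u'$. For $\rho\le r\le\frac14$ and $|x-\gamma(t)|\le Cr$,*
$$W'(x,t)=W(x,t)+v(x,r^{1+\alpha/4},t)+O(r^{2+\theta}). \tag{4.2}$$
*Moreover $W'(\cdot,t)\le m'(t)-\rho^2$ outside a ball $B(\gamma(t),C\rho)$, and*
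$$|m'(t)-m(t)|\le\sup|v|+C\rho^{2+\theta}.$$

*Proof.* Criticality follows from (4.1). Then (4.2) follows from (4.1) and Lemma 3.2(iv), applied to both solutions. For the last assertions, combine (4.2) with (3.4) near $\gamma(t)$, and use Proposition 3.1 away from it. ∎

In the rest of this section we assume
$$\|D^i\dot h\|_\infty\le\sigma M^i\quad(i=0,1,2),\qquad M\ge1. \tag{4.3}$$

**Lemma 4.2.** *If $\mathbf c=\mathbf c'$ and $\sigma M\le1/C_\varepsilon$, then for $t\le T$,*
$$|u'-u|\le C_\varepsilon\,\sigma\hat d^{\,-\beta}\quad\text{where }d\ge4\sigma,\qquad|v|\le C_\varepsilon\,\sigma M^\beta.$$

*Proof.* The data are smooth and compactly supported, so $|u_t|\le C_\varepsilon$ by comparison. We use the following result of [CLP] (see also [Ba, Section 2]): if $-\Delta f+|\nabla f|^p\le K$ in $B_1$, then $\operatorname{osc}_{B_{1/2}}f\le C(n,p,K)$. Apply it to $-u$ after scaling. Lemma 2.1 and Schauder estimates then give, for both solutions,
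$$|\nabla u|\le C_\varepsilon\hat d^{\,-\beta},\qquad|D^2u|\le C_\varepsilon\hat d^{\,\alpha-2}.$$

Let $\Phi$ map an open subset of $\Omega_h$ into $\Omega_{h'}$, with
$$\hat d'\circ\Phi\ge c\hat d,\qquad|D\Phi-\mathrm{Id}|+\hat d\,|D^2\Phi|\le\delta.$$
Then $|\mathcal N(u'\circ\Phi)|\le C_\varepsilon\delta\hat d^{\,\alpha-2}$. Suppose that $\Theta\ge0$ satisfies $\mathcal N\Theta\ge c\hat d^{\,\alpha-2}$. By convexity of $|\xi|^p$,
$$(1-K\delta)\,u'\circ\Phi+K\delta\,\Theta\quad\text{is a supersolution, for a suitable }K=C_\varepsilon. \tag{4.4}$$

First take $\Phi=X+\sigma\chi(|X|/2)e_n$ on $\Omega_h$, $\delta=C\sigma$, and $\Theta=c_1\chi(d)d^\alpha+C_1t$ with $c_1$ small and $C_1$ large. Comparison gives $u\le u'\circ\Phi+C_\varepsilon\sigma$. Exchanging the two solutions and using the gradient bound, we get the first estimate. It implies the second one for $z\ge c/M$.

Next work in the strip $\{d<c_2/M\}$. Take $\Phi([x,z])=[x,z]'$, extended by the identity, $\delta=C\sigma M$, and
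$$\Theta=c_1d^\alpha+\tilde u,\qquad\tilde u(X,t)=u(PX+M^{-1}\nu,t).$$
We have $|\nabla\tilde u|\le C_\varepsilon M^\beta$ and $|\tilde u_t|+|D^2\tilde u|\le C_\varepsilon M^{2-\alpha}$. So $\mathcal N\Theta\ge cd^{\alpha-2}$ if $c_2$ is small. Also $|\Theta-u|\le C_\varepsilon M^{-\alpha}$ in the strip.

On the top of the strip and at $t=0$, the function (4.4) is therefore at least $u-C_\varepsilon\sigma M^\beta$. Comparison gives $u\le u'\circ\Phi+C_\varepsilon\sigma M^\beta$ in the strip. We conclude by symmetry. ∎

**Lemma 4.3.** *Assume $|v|\le S$, $\sigma M^\beta\le S\le\rho^2$ and $M\le\rho^{-1/2}$. Let $(x,t)$ and $(\tilde x,\tilde t)$, with $|x|,|\tilde x|\le\frac12$, be $\rho$-critical for both solutions. Let $z,\tilde z\ge\rho^{1+\alpha/4}$. Then*
$$|v(x,z,t)-v(\tilde x,\tilde z,\tilde t)|\le CS(M\varsigma)^\theta,\qquad\varsigma=|x-\tilde x|+|t-\tilde t|^{1/2}+z+\tilde z.$$

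*Proof.* We may assume that $M\varsigma$ is small. At a $\rho$-critical point $Z=(\bar x,\bar t)$, consider
$$D(X,t)=\varepsilon^{-1}\big(u'(X+\varepsilon\dot h(\bar x)e_n,t)-u(X,t)\big). \tag{4.5}$$
This is a multiple of the difference of two solutions which satisfy (3.3) for $r\ge\rho$. It equals $v$ on the vertical line over $\bar x$. In $\mathcal Q_r(Z)\cap\{y\ge Cr^2\}$,
$$|D-v|\le C\sigma Mr\,y^{-\beta},\qquad|\mathcal BD|\le Cr^2y^{-3}\sup|D|, \tag{4.6}$$
where the supremum is taken over the cylinder of radius $y/2$ at the given point.

For $z\in[\rho^{1+\alpha/4},c/M]$, define $r$ by $z=r(Mr)^{\alpha/2}$. Then $r\ge\rho$. Let $\kappa=r(Mr)^\alpha$. For $y\ge\kappa$, (4.6) gives $|D|\le CS$ and $|\mathcal BD|\le CS(Mr)^\beta y^{-2}$. By Lemma 2.2, $v(\bar x,\cdot,\bar t)$ varies by at most $CS(Mz)^\theta$ on $[z,2z]$.

Summing dyadically, we may move both points of the statement up to the height $z_*=(\varsigma/M)^{1/2}$, with an error $CS(M\varsigma)^\theta$. At this height, interior estimates for $D$ and the first part of (4.6) bound the difference by $CS\varsigma/z_*+C\sigma M\varsigma z_*^{-\beta}$. This is at most $CS(M\varsigma)^{1/2}$. ∎

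Define $c_\beta$ by $c_\beta\int_{\mathbb R}(\xi^2+y^2)^{-(1+\beta)/2}d\xi=U'(y)$, and set
$$\mathcal AH(\xi)=c_\beta\int_{\mathbb R}\frac{H(\xi)-H(\xi')}{|\xi-\xi'|^{1+\beta}}\,d\xi' .$$
This operator is a positive multiple of $(-\partial_\xi^2)^{\beta/2}$.

**Lemma 4.4.** *Let the hypotheses of Lemmas 4.2 and 4.3 hold, with $S=C_\varepsilon\sigma M^\beta$. Suppose that $\dot h(x)=H(x_1)$ for $|x|\le\frac12$, where $H$ satisfies (4.3) on $\mathbb R$. If $(\bar x,\bar t)$ is $\rho$-critical for both solutions and $|\bar x|\le\frac14$, then*
$$\big|v(\bar x,\rho^{1+\alpha/4},\bar t)-a(\bar x)\,\mathcal AH(\bar x_1)\big|\le C_\varepsilon\,\sigma M^{\beta-\theta},\qquad a=\nu_n(1-\nu_1^2)^{\beta/2}.$$

*Proof.* We may assume $M$ large. Let $r=M^{-9/10}$ and $\kappa=M^{-6/5}$. Choose a Cartesian coordinate $\xi$ in the tangent plane at $\bar x$ such that
$$x_1-\bar x_1=(1-\nu_1^2)^{1/2}\xi+\nu_1y.$$
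Put $\tilde H(\xi)=\nu_nH\big(\bar x_1+(1-\nu_1^2)^{1/2}\xi\big)$, so that $\mathcal A\tilde H(0)=a\,\mathcal AH(\bar x_1)$. Set
$$D_0(\xi,y)=c_\beta\int_{\mathbb R}\frac{\tilde H(0)-\tilde H(\xi')}{((\xi-\xi')^2+y^2)^{(1+\beta)/2}}\,d\xi' .$$
The kernel is annihilated by $\mathcal B$, so $\mathcal BD_0=0$. Direct estimates give
$$|D_0|\le C\sigma y^{-\beta},\qquad D_0=U'(y)\big(\tilde H(0)-\tilde H(\xi)\big)+O(\sigma M^\beta),$$
$$D_0=\mathcal A\tilde H(0)+O(\sigma My^\alpha)\quad\text{for }|\xi|\le y.$$

Let $D$ be given by (4.5). In $\mathcal Q_r\cap\{y\ge\kappa\}$, Lemma 4.2 gives $|D|\le C_\varepsilon\sigma y^{-\beta}$. By (3.3),
$$D=v+\nu_nU'(y)\big(\dot h(\bar x)-\dot h(x)\big)+O(\sigma r^2y^{-1-\beta}).$$
Since $r^2\kappa^{-1-\beta}\le M^{\beta-2/5}$, these facts and (4.6) yield
$$|D-D_0|\le C_\varepsilon\sigma M^\beta,\qquad|\mathcal B(D-D_0)|\le C_\varepsilon\sigma M^{\beta-2/5}y^{-2}.$$

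Consider the points over $\bar x$ at heights $z_1=M^{-11/10}$ and $z_2=M^{-19/20}$. By Lemma 2.2, the values of $D-D_0$ at these points differ by $O(\sigma M^{\beta-\theta})$. At the second point, $|D|+|D_0|\le C_\varepsilon\sigma M^{19\beta/20}$. Hence
$$v(\bar x,z_1,\bar t)=\mathcal A\tilde H(0)+O(\sigma M^{\beta-\theta}).$$
Lemma 4.3 carries this down to the height $\rho^{1+\alpha/4}$. ∎

## 5. Approximate smoothness in time

The next result is the key to the construction. It needs the smallness of $m$ on a short interval only, so earlier losses of boundary conditions are allowed.

**Proposition 5.1.** *Let $L>1$, $\iota\in(0,1)$ and a sequence $(C_j)$ be given. There are $\delta_*>0$, $N_*$ and $J$, independent of $\varepsilon$, with the following property. Assume that*
$$N\ge N_*,\qquad N^{-L}\le\rho\le N^{-1},\qquad\varepsilon\ge N^{-L},\qquad|\mathbf c|,\,\rho^2\le\vartheta,$$
*and that $I_N=[t_0-3/N,t_0+3/N]\subset I$. Let $\Gamma:I_N\to\mathbb R^{n-1}$ be smooth, and suppose*
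$$\|h\|_{C^{j+6}}+\|\Gamma\|_{C^{j+1}}\le C_jN^j\ \ (j\ge0),\qquad|m|\le\delta_*\rho^2,\quad|\gamma-\Gamma|\le\delta_*\rho\ \text{ on }I_N.$$
*Then there are polynomials $\tilde m,\tilde\xi$ of degree at most $2J$ such that*
$$|m-\tilde m|\le\rho^2N^{-\theta},\qquad|\gamma-\Gamma-\tilde\xi|\le\rho N^{-\theta}\qquad\text{for }|t-t_0|\le N^{-1-\iota}.$$

*Proof.* Let $u^\sharp$ be the solution obtained by lowering $c_0$ by $\rho^2$. We show that it is classical on $I_N$ and smooth in a frame moving with $\Gamma$. We then read $m$ and $\gamma$ from it. Fix $J\ge(5L+2)/\iota$.

**Step 1. The trace of $u^\sharp$.** Apply (3.4) and Lemma 3.2(ii) with $r=N^{-1/3}$. Since $|\partial_t\Pi|\le C$, we get $|Q(t)-Q(t_0)|\le CN^{-\theta}$ on $I_N$.

Use Section 4 with $u'=u^\sharp$, $\sigma=0$, $M=1$ and $S=\rho^2$, and put
$$\lambda_*=-v(\gamma(t_0),\rho^{1+\alpha/4},t_0).$$
Compare this value with the value at a small fixed height, by Lemma 4.3. Proposition 3.1 then shows that $\rho^2/2\le\lambda_*\le\rho^2$. By (4.2), (3.4) and Lemma 4.3, for $t\in I_N$ and $r=\rho+|x-\Gamma(t)|$ small,
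$$W^\sharp(x,t)=m(t)-\lambda_*-Q(t_0)(x-\gamma(t))\cdot(x-\gamma(t))+O\big(r^2(r^\theta+N^{-\theta})\big). \tag{5.1}$$

**Step 2. Small oscillation in the moving frame.** For $X=[x,z]\in B_4$ let
$$\Phi_t(X)=\big[x+\chi(|X|/2)(\Gamma(t)-\Gamma(t_0)),\,z\big],$$
and let $\Phi_t(X)=X$ elsewhere. The function $\bar u(X,t)=u^\sharp(\Phi_t(X),t)$ solves
$$\bar u_t=a^{il}\bar u_{il}+b^i\bar u_i+(a^{il}\bar u_i\bar u_l)^{p/2},\qquad a=\mathrm{Id}+O(1/N),\qquad\|\partial_t^j(a,b)\|_{C^1}\le C_j'N^j. \tag{5.2}$$
With $X_0=[\Gamma(t_0),0]$ and a large constant $K_0$, set
$$\varrho^2=\rho^2+\frac{|X-X_0|^2}{1+|X-X_0|^2},\qquad q=d+K_0(\varepsilon\varrho^2)^{1/\alpha}.$$

We claim that, given $\delta>0$, the following holds for $\delta_*$ small and $N_*$ large. For each $X$ with $q=q(X)\le2N^{-1/2}$, there is $\lambda_X<0$, comparable to $-\varepsilon\varrho(PX)^2$, such that
$$|\bar u-U(d,\lambda_X)|\le\delta q^\alpha,\qquad\bar u\le Cq^{-\beta}d\qquad\text{in }\big(B(X,cq)\cap\Omega_h\big)\times I_N. \tag{5.3}$$

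Let $r=\varrho(PX)$, and first suppose $r\le r_\delta$, with $r_\delta$ small. Take
$$\lambda_X=-\varepsilon\big(\lambda_*+Q(t_0)\xi\cdot\xi\big),\qquad\text{where }PX=[\Gamma(t_0)+\xi,0].$$
At points with $d\le r^2$, (5.3) follows from Lemma 3.2(iii), (5.1) and (2.1). At points with $d\ge r^2$, criticality shows that both $\bar u$ and $U(d,\lambda_X)$ equal $U(d)+O(d)$. This suffices because $d\le CN^{-1/2}$.

Now suppose $r\ge r_\delta$. If $\varepsilon$ is smaller than some $\varepsilon_\delta$, then (5.3) follows from Proposition 3.1, with $\lambda_X=\varepsilon\hat w_0(PX,1)$. If $\varepsilon\ge\varepsilon_\delta$, then $q(X)$ has a positive lower bound depending only on $\delta$, so this case does not occur for $N_*$ large. The claim is proved.

Fix an exponent $\varsigma\in(0,1)$. Let $\|f\|_{(X,t)}$ be the scale invariant $C^{2+\varsigma,1+\varsigma/2}$ norm of $f$ on the backward cylinder of radius $cq$ at $(X,t)$, intersected with $\Omega_h$. By (5.3), (2.2), Schauder estimates and interpolation, we may assume, after renaming $\delta$, that:

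* $\bar u$ is classical on these cylinders and $\big|\nabla\bar u-U'(d+k_{\lambda_X})\nabla d\big|\le\delta q^{-\beta}$;
* any two time translates of $\bar u$ within $I_N$ differ by at most $\delta q^\alpha$ in this norm.

In particular the nonlinearity in (5.2) is smooth on the relevant range. Put $z_j=\partial_t^j\bar u$. Differentiating (5.2) and using $N\le Cq^{-2}$, we obtain the crude bounds
$$\|z_j\|_{(X,t)}\le C\,q^{\alpha-2j}\qquad(j\le J). \tag{5.4}$$

**Step 3. Improvement of (5.4).** Let $\mathcal P$ be the linearization of (5.2) at $\bar u$. Its drift is $\frac{1+\beta}{d+k_{\lambda_X}}(\nabla d+\text{small})$. For $K_0$ large we have $q\ge d+k_{\lambda_X}$. Also $|\nabla q-\nabla d|+|D^2q|\le C\varepsilon$. Hence
$$\mathcal Pq^{-\beta/2}\ge c_1q^{-2-\beta/2}. \tag{5.5}$$

In this step, let $\tau=t-t_0+1/N\in(0,2/N]$, and set
$$Y=\sup\big\{\tau^Jq^{\beta/2}\|z_J\|_{(X,t)}:\ q(X)\le N^{-1/2},\ 0<\tau\le2/N\big\}.$$
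This is finite by (5.4). Apply the Landau-Kolmogorov inequality on $[t-\tau/2,t]$, for Banach space valued functions. For $1\le j<J$ it gives
$$q^{-\alpha}\|z_j\|_{(X,t)}\le C\tau^{-j}\big(\delta+\delta^{1-j/J}\tilde Y^{j/J}\big),\qquad\tilde Y=Yq^{-\alpha-\beta/2}.$$

We have $\mathcal Pz_J=f$. The scale invariant Hölder norm of $f$ is bounded by a sum of terms
$$Cq^{\alpha-2}N^{j_0}\prod_{i=1}^l\big(q^{-\alpha}\|z_{j_i}\|\big),\qquad j_0+j_1+\dots+j_l=J,$$
in which $j_0\ge1$ or $l\ge2$. Since $N\le2/\tau$, this norm is at most
$$C\tau^{-J}q^{-2-\beta/2}\big(1+\delta^{1/J}Y\big). \tag{5.6}$$

Let $K_1\ge2J/c_1$ be large. Where $\tau\le2K_1q^2$, the quantity in the definition of $Y$ is bounded, by (5.4). In the region $\{\tau>K_1q^2\}$, (5.5) gives
$$\mathcal P\big(\tau^{-J}q^{-\beta/2}\big)\ge\tfrac12c_1\tau^{-J}q^{-2-\beta/2}.$$
Moreover $z_J=0$ on $\partial\Omega_h$. The maximum principle, (5.6) and Schauder estimates therefore yield $Y\le C(1+\delta^{1/J}Y)$, with $C$ independent of $\delta$. Choosing $\delta$ small, we get $Y\le C$.

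**Step 4. Conclusion.** For $|\xi|\le\rho$, put
$$F(\xi,t)=w^\sharp\big([\Gamma(t)+\xi,\rho^{1+\alpha/4}],t\big).$$
By Step 3, $|\partial_t^JF|\le CN^{J+3L}$ for $|t-t_0|\le1/(2N)$. By the choice of $J$, $F(\xi,\cdot)$ is within $\rho^2/N$ of its Taylor polynomial of degree $J-1$ for $|t-t_0|\le N^{-1-\iota}$.

Write $\xi_t=\gamma(t)-\Gamma(t)$. Lemma 3.2(iv) and (5.1) give
$$\big(Q(t_0)\xi_t\big)_i=\frac{F(\rho e_i,t)-F(-\rho e_i,t)}{4\rho}+O(\rho N^{-\theta}),$$
$$m(t)=F(0,t)+\lambda_*+Q(t_0)\xi_t\cdot\xi_t+O(\rho^2N^{-\theta}).$$
The proposition follows after decreasing $\theta$. ∎

From now on $\theta\in(0,1)$ is fixed so that all preceding statements hold.

## 6. A highly degenerate singularity in the given domain

**Proposition 6.1.** *There is $\theta_1>0$ such that, for $\varepsilon$ small and $h=0$, one can choose $\mathbf c$ with $|\mathbf c|\le\varepsilon^{\theta/(4s+4)}$ so that*
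$$m(t)\le-\tfrac14\tau^{2s}\quad\text{on }I,$$
*and, as $\tau=t-1\to0$,*
$$m(t)=-m_*\tau^{2s}+O(|\tau|^{2s+\theta_1}),\qquad\gamma(t)=\Gamma_0(t)+O(|\tau|^{s+\theta_1}).$$
*Here $m_*\in[\frac12,2]$ and $\Gamma_0$ is a polynomial with $|\Gamma_0'(1)-e_1|\le\frac18$.*

*Proof.* Let
$$\iota_1=\frac{\theta}{8s},\qquad\iota=\frac{\iota_1}{4s+2},\qquad\theta_1=\frac{\iota_1}4,\qquad r_j=2^{-j}r_0,\quad r_0=\varepsilon^{\theta/(4s+4)}.$$

**Step 1. Improvement across scales.** Let $\bar r\le r_0^{1/2}$. Suppose that, for $|\tau|\le\bar r$,
$$|m|\le K\bar r^{\,2s},\qquad|\gamma-\Gamma|\le\bar r^{\,s}, \tag{6.1}$$
where $K$ is fixed and $\Gamma$ is a polynomial of degree at most $s$ with coefficients bounded by $K$.

Apply Proposition 5.1 with $t_0=1$, $N=3/\bar r$, and $\rho$ a large multiple of $\bar r^{\,s}$. Truncate the resulting polynomials at degrees $2s$ and $s$. On the smaller interval $|\tau|\le r=\bar r^{\,1+\iota_1}$, the truncation error for $m$ is
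$$C\bar r^{\,2s}(rN^{1+\iota})^{2s+1}\le Cr^{2s}\bar r^{\,\iota_1/2}.$$
The error for $\gamma$ is estimated in the same way. Thus there are polynomials $M_r$ and $\Gamma_r$ in $\tau$, of degrees at most $2s$ and $s$, with
$$|m-M_r|\le r^{2s+\theta_1},\qquad|\gamma-\Gamma_r|\le r^{s+\theta_1}\qquad(|\tau|\le r). \tag{6.2}$$

**Step 2. Shooting.** On $\mathbb R^{2s}$ use the norms $\|\pi\|_j=\max_i|\pi_i|\,r_j^{\,i-2s}$. They satisfy $\|\cdot\|_{j+1}\ge2\|\cdot\|_j$. Let $\mathcal O_0=\{\|\mathbf c\|_0<1\}$ and $\pi^0(\mathbf c)=\mathbf c$.

For $\mathbf c\in\overline{\mathcal O_0}$, Proposition 3.1 and (3.1) give (6.1) and (6.2) at all scales in $[r_0,r_0^{1/2}]$. The polynomials are $\sum c_i\tau^i-\tau^{2s}$ and the Taylor polynomial of $\gamma_*$.

Assume that we have built open sets $\mathcal O_j\subset\dots\subset\mathcal O_0$ and continuous maps $\pi^i$ on $\overline{\mathcal O_i}$, for $i\le j$, such that:

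* for $\mathbf c\in\overline{\mathcal O_j}$, (6.2) holds at the scales $r_0,\dots,r_j$, up to a factor $2$, and $\pi^i(\mathbf c)$ is the vector of coefficients of $M_{r_i}$ of degree less than $2s$;
* $\|\pi^i\|_i\le1$ on $\overline{\mathcal O_i}$, with equality on $\partial\mathcal O_i$;
* $\deg(\pi^j,\mathcal O_j,0)=1$.

Comparing consecutive scales in (6.2), we see that the top coefficient of $M_{r_j}$ is $-1+O(r_0^{\theta_1})$. Likewise, the coefficients of $\Gamma_{r_j}$ are within $O(r_0^{\theta_1})$ of those of $\Gamma_{r_0}$. So (6.1) holds at all scales $\bar r\in[r_j,r_0^{1/2}]$, with $K$ independent of $j$. Step 1 then gives (6.2) at scale $r_{j+1}$.

By Lemma 4.1, the polynomial $M_{r_{j+1}}$ found for $\mathbf c$ also serves for all nearby parameters, up to a factor $2$. A partition of unity gives a continuous choice on $\overline{\mathcal O_j}$. This defines $\pi^{j+1}$, and
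$$\|\pi^{j+1}-\pi^j\|_j\le Cr_j^{\theta_1}<\tfrac14. \tag{6.3}$$
Hence $\deg(\pi^{j+1},\mathcal O_j,0)=1$, and $\|\pi^{j+1}\|_{j+1}>1$ on $\partial\mathcal O_j$. The set $\mathcal O_{j+1}=\{\mathbf c\in\mathcal O_j:\|\pi^{j+1}\|_{j+1}<1\}$ continues the induction.

Choose $\mathbf c\in\bigcap_j\overline{\mathcal O_j}$. By (6.3),
$$\|\pi^j\|_j\le\tfrac12\|\pi^{j+1}\|_{j+1}+Cr_j^{\theta_1},$$
and so $\|\pi^j\|_j\le Cr_j^{\theta_1}$. The top coefficients of $M_{r_j}$, and the polynomials $\Gamma_{r_j}$, converge geometrically. This gives the two expansions, and the upper bound on $m$ for $|\tau|\le r_0$. For $r_0\le|\tau|\le\vartheta$, the upper bound follows from (3.1), Proposition 3.1 and $\|\mathbf c\|_0\le Cr_0^{\theta_1}$. ∎

## 7. Proof of Theorem 1.1

We may assume $k\ge6$. Take $s\ge300k/\alpha$. Fix $\varepsilon,R_1,R$ and $\mathbf c$ as in Proposition 6.1, with $1/R<\delta$. Constants may now depend on these choices. They do not depend on the small parameter $\ell$ or on the index $j$ introduced below.

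**Step 1. Parameters.** Let $\theta_2=\min(\theta/100,\theta_1/4)$. Define $N_0=\ell^{-4}$ and
$$b_j=N_j^{-\theta_2},\qquad\rho_0^2b_0^{3/2}=\ell^{2s},\qquad\rho_{j+1}^2=\rho_j^2b_j,\qquad N_{j+1}=N_j^{1+2\iota_j},\qquad\iota_j=\frac{\theta_2}{2\bar L_j}.$$
To define $\bar L_j$, write $\rho_j^2=N_j^{-L_j}$ and start from $\bar L_0=L_0\ge100k/\alpha$. Note that $L_{j+1}$ is a weighted mean of $L_j$ and $\bar L_j$.

We keep $\bar L_j$ constant until $L_j\ge\bar L_j-1$ and $N_j$ exceeds all the thresholds needed below for the value $\bar L_j+1$. Then we increase it by one. For the value $\bar L_0$, the thresholds are met by taking $\ell$ small.

Thus $L_0\le L_j\le\bar L_j$ and $L_j\to\infty$. At each stage, $N_j$ is as large as we please in terms of $\bar L_j$. The sequences $\rho_jN_{j+1}^k$ and $\rho_j^2b_j^2\log N_j$ decrease at least geometrically, and
$$\sum_j\rho_jN_{j+1}^i<\infty\quad\text{for every }i. \tag{7.1}$$
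Put $\ell_0=\ell$ and $\ell_j=N_j^{-1/2}$ for $j\ge1$. We have $\ell_{j+1}\le\ell_j/16$.

**Step 2. The target.** Let $\lambda'=\ell_1/t^*$, and set
$$\mathcal C'=(-\infty,1]\cup(1+\lambda'\mathcal C),\qquad\mathcal L'=1+\lambda'\mathcal L,\qquad K=\mathbb R\setminus(\mathcal C'\cup\mathcal L')\subset[1,1+\ell_1].$$
If $K$ is empty, then $\mathcal C=(0,\infty)$ and $\phi=0$ proves the theorem. So assume $K\neq\emptyset$.

Let $\mathrm{sg}=-1$ on $\mathcal C'$ and $\mathrm{sg}=1$ on $\mathcal L'$. Put
$$D(t)=\operatorname{dist}(t,K),\qquad K_j=\{D\le\ell_j\},\qquad\mu_j=\rho_j^2b_j^{3/2},$$
$$\chi_0=\min\{1,(D/\ell_1-1)_+\},\qquad\chi_j=\min\{1,(16D/\ell_j-1)_+\}\quad(j\ge1),$$
and define
$$\mu=-m_*\tau^{2s}\chi_0+\mathrm{sg}\sum_{j\ge1}\mu_j\chi_j .$$
This function satisfies
$$|\mu|\le C\mu_j\ \text{ on }K_j,\qquad\mathrm{sg}\cdot\mu\ge c\mu_j\ \text{ where }D\ge\ell_j/8, \tag{7.2}$$
$$|\mu(t)-\mu(t')|\le C\rho_j^2b_j^{10}\quad\text{for }t,t'\in K_j,\ |t-t'|\le1/N_j. \tag{7.3}$$
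For (7.3), the terms of index at most $j+10$ have Lipschitz constant at most $C\mu_jN_j^{3/4}$ on $K_j$. The remaining terms are bounded by $\rho_j^2b_j^{10}$.

**Step 3. The induction hypothesis.** We construct admissible functions $h_j$ and curves $\Gamma_j$ on $I'=[1-4\ell,1+4\ell]$. Write $m_j,\gamma_j$ for the functions of Proposition 3.3 associated with $h_j$. We require
$$|m_j-\mu|\le\rho_j^2b_j^2,\qquad|\gamma_j-\Gamma_j|\le\rho_jb_j\qquad\text{on }K_j, \tag{7.4}$$
$$\|h_{j+1}-h_j\|_{C^i}\le C_i\,\rho_j^2N_{j+1}^i,\qquad\|\Gamma_{j+1}-\Gamma_j\|_{C^i}\le C_i\,\rho_jN_{j+1}^i\qquad(i\ge0). \tag{7.5}$$
Take $h_0=0$ and $\Gamma_0$ from Proposition 6.1. Then (7.4) holds for $j=0$, because $\rho_0^2b_0^2=\ell^{2s+2\theta_2}$, $\rho_0b_0=\ell^{s+\theta_2}$, $\ell_1\le\ell^2$ and $\mu_1\le\rho_0^2b_0^{5/2}$.

Suppose that stage $j$ has been reached. Drop the index $j$ from $h,m,\gamma,\Gamma,\rho,b,N,\iota$, and write $N'=N_{j+1}$. By (7.5), $|\Gamma'-e_1|\le\frac12$, and $h,\Gamma$ satisfy the smoothness hypothesis of Proposition 5.1 with fixed constants. By (7.2) and (7.4), that proposition applies at every $t_0\in K'=\{D\le\ell_j/2\}$.

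In particular there are piecewise polynomial functions $\bar m,\bar\xi$ on $K'$ with
$$|m-\bar m|\le\rho^2N^{-\theta},\qquad|\gamma-\Gamma-\bar\xi|\le\rho N^{-\theta}.$$

Fix a Schwartz function $\varphi$ on $\mathbb R$ with $\hat\varphi=1$ near $0$, and set
$$\mathcal Sg=\big(N'\varphi(N'\,\cdot)\big)*(\mathbf 1_{K'}g).$$
Let $D(t_0)\le\ell_j/4$, and suppose that $g$ is within $e$ of a polynomial of degree at most $2J$ for $|t-t_0|\le N^{-1-\iota}$. Convolution with $N'\varphi(N'\cdot)$ preserves polynomials, and $N'=N^{1+2\iota}$. So for $N$ large,
$$|\mathcal Sg(t_0)-g(t_0)|\le Ce+N^{-1}\|g\|_\infty. \tag{7.6}$$

Define $\Gamma_{j+1}=\Gamma+\mathcal S\bar\xi$. It satisfies (7.5), with constants depending only on $\varphi$. By (7.6),
$$|\gamma-\Gamma_{j+1}|\le C\rho N^{-\theta}\quad\text{where }D\le\ell_j/4. \tag{7.7}$$

**Step 4. Correction of the domain.** Let $A=4\rho^2b^2$, and let $g\in L^\infty(K')$ with $\|g\|_\infty\le A$. Denote by $\Gamma^1$ the first component of $\Gamma$, and define $f\in C_c^\infty(\mathbb R)$ by
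$$f(\Gamma^1(t))=\chi\big(|\tau|/(2\ell)\big)\,\mathcal Sg(t).$$
Then $\|f\|_{C^i}\le C_iAN'^{\,i}$ and $\|f\|_{L^1}\le CA\ell$.

Let $G(\xi)=c|\xi|^{\beta-1}$ be the fundamental solution of $\mathcal A$. Set
$$H=\big(\chi(|\cdot|)\,G\big)*f,\qquad\dot h(x)=\chi(2|x|)\,H(x_1).$$
Then $h'=h+\dot h$ is admissible and satisfies (7.5). The function $\mathcal A\big((1-\chi(|\cdot|))G\big)$ is bounded, together with its derivative. Hence
$$\|\mathcal AH-f\|_{C^1}\le CA\ell. \tag{7.8}$$

Split the kernel dyadically into pieces supported in $\{|\xi|\approx1/M\}$, for powers of two $M<N'$, and a last piece supported in $\{|\xi|\le2/M\}$ with $M\approx N'$. This gives $H=\sum_MH_M$, where $H_M$ satisfies (4.3) with
$$\sigma_M=CAM^{-\beta}\min(1,M\ell).$$
For the last piece we use the bounds on $f$. Add the pieces to $h$ one at a time, and write $v=\sum_Mv_M$ for the corresponding differences. By Lemma 4.2,
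$$|v_M|\le S_M:=CA\min(1,M\ell),\qquad|v|\le CA\log N. \tag{7.9}$$
By Lemma 4.1, $(\Gamma(t),t)$ is $\rho$-critical for all the intermediate solutions, for $t\in K'$. Since $L_0\ge100k/\alpha$, the hypotheses of Lemmas 4.1, 4.3 and 4.4 are satisfied.

Let $a(t)\in[\frac12,1]$ be the coefficient of Lemma 4.4 for $\Omega_h$ at $\Gamma(t)$. It is Lipschitz in $t$. The coefficients for the intermediate domains differ from it by at most $1/N$. For $t\in K'$, set
$$E_g(t)=v(\Gamma(t),\rho^{1+\alpha/4},t)-a(t)\,\mathcal Sg(t).$$
Lemma 4.4, (7.8) and $\sum_MS_MM^{-\theta}\le CA\ell^\theta$ give
$$|E_g|\le CA\ell^\theta. \tag{7.10}$$
Moreover,
$$|E_g(t)-E_g(t')|\le CAN^{-\theta/4}\qquad(|t-t'|\le1/N). \tag{7.11}$$
Indeed, the pieces with $M\ge N^{1/4}$ contribute at most $C\sum S_MM^{-\theta}\le CAN^{-\theta/4}$, by Lemma 4.4. For $M<N^{1/4}$, the function $v_M$ varies by at most $CS_M(MN^{-1/2})^\theta$, by Lemma 4.3. For these $M$, the term $a\,\mathcal AH_M(\Gamma^1)$ varies by at most $CS_MM/N$.

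For $\ell$ small, (7.4) and (7.10) show that
$$g\longmapsto-\,(\bar m-\mu+E_g)/a$$
maps the ball of radius $A$ of $L^\infty(K')$ into itself. This map is continuous and compact: $\mathcal S$ is compact with values in $C^2(I')$, and $v$ depends continuously on $\dot h\in C^2$ by Lemma 4.2. Let $g$ be a fixed point, given by Schauder's theorem, and let $h_{j+1}$ be the corresponding $h'$.

By Lemmas 4.1 and 4.3, for $t\in K'$ and $|x-\gamma(t)|\le C\rho$,
$$W'(x,t)=W(x,t)+a\,\mathcal Sg+E_g+O(\rho^2N^{-\theta}).$$
The supremum of $W'(\cdot,t)$ is determined by this ball. Using (3.4) and the fixed point equation, we get
$$m_{j+1}-\mu=a\,(\mathcal Sg-g)+O(\rho^2N^{-\theta}),\qquad|\gamma_{j+1}-\gamma|\le C\rho N^{-\theta/2}.$$
By Proposition 5.1, (7.3) and (7.11), the function $g$ is locally within $C\rho^2b^{10}$ of a polynomial. So (7.6) and (7.7) give, where $D\le\ell_j/4$,
$$|m_{j+1}-\mu|\le C\rho^2b^{10}\le\rho_{j+1}^2b_{j+1}^2,\qquad|\gamma_{j+1}-\Gamma_{j+1}|\le\rho_{j+1}b_{j+1}. \tag{7.12}$$
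This closes the induction.

**Step 5. The limit domain.** By (7.1) and (7.5), $h_j$ converges in $C^\infty$ to an admissible function $h$. Moreover $\|h\|_{C^k}\le C\rho_0N_1^k$, which tends to $0$ as $\ell\to0$.

Let $u$ and $m$ correspond to $h$, and let $v$ be the difference between stage $j$ and the limit. By (7.9), Lemma 4.2 and (7.5),
$$|v|\le C\rho_j^2b_j^2\log N_j,\qquad\|h-h_j\|_{C^2}\le C\rho_j^2N_{j+1}^2. \tag{7.13}$$

If $t\in K$, then (7.2), (7.4) and Lemma 4.1 give $|m(t)|\le C\rho_j^2$ for all $j$. Hence $m(t)=0$.

Let $t\in I\setminus K$, and let $j$ be the first index with $D(t)\ge\ell_j/8$. Then
$$\mathrm{sg}(t)\,m_j(t)\ge c\rho_j^2b_j^{3/2}.$$
This follows from Proposition 6.1 if $j=0$, and from (7.2) and (7.12) if $j\ge1$. By (7.13), Lemma 4.1 applies with $\rho^2=|m_j(t)|$ and gives $|m(t)-m_j(t)|\le\frac12|m_j(t)|$.

Thus on $I$, the function $m$ is negative on $\mathcal C'$, positive on $\mathcal L'$ and zero on $K$. Proposition 3.3 gives the required behavior for $t\in I$.

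**Step 6. Later times and conclusion.** For $1+\vartheta\le t\le T$, Proposition 3.1 gives $W\le-c\vartheta^{2s}$ on the whole boundary. By its upper bound on $u$ and (2.2), $u$ is classical there.

At time $T$, the same proposition gives $u\le U(d,-\varepsilon/4)$ in $\{d\le4R_1\}$. Since $R$ was chosen large, the function
$$\big(1-CR_1/R\big)\,U(d,-\varepsilon/8)$$
is a stationary supersolution in this strip. It lies above $u(\cdot,T)$ and exceeds $\|\phi_{\mathbf c}\|_\infty$ at $d=4R_1$. So $u\le Cd$ for $t\ge T$, and $u$ remains classical.

Finally, $1\in\mathcal C'$, so $u(\cdot,1)$ belongs to $\mathcal X$. The function
$$R^{-\alpha}u(RX,\,1+R^2t)$$
solves (1.1) in $\Omega=R^{-1}\Omega_h$. It has the properties stated in Theorem 1.1, with $\lambda=\lambda'R^{-2}$. For $\ell$ small, $\Omega$ is as close to $\Omega_0$ as required. ∎

## 8. Appendix: proof of Lemma 2.2

For large $i$, solve $\mathcal Bv_i=0$ in $\{|x|<1,\ 1/i<y<1,\ -1<t\le0\}$, with data $v(x,\max(y,\kappa),t)$ on the parabolic boundary. Then $|v_i|\le1$. Since
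$$\mathcal By^{-\beta}=0,\qquad\mathcal B(-\log y)=\beta y^{-2},$$
the maximum principle gives the stated bound for $v-v_i$. A subsequence converges to a solution $\tilde v$ of $\mathcal B\tilde v=0$ in $\{y>0\}$, with $|\tilde v|\le1$.

To estimate $\tilde v$, we may first mollify it in $(x,t)$. Its derivatives in these variables are then bounded. Integrate the equation in $y$. Boundedness excludes a multiple of $y^{-1-\beta}$ in $\tilde v_y$, so
$$\tilde v_y(x,y,t)=y\int_0^1\varsigma^{1+\beta}\,(\tilde v_t-\Delta_x\tilde v)(x,\varsigma y,t)\,d\varsigma. \tag{8.1}$$
Next,
$$\mathcal B\tilde v^2=-2|\nabla\tilde v|^2,\qquad\mathcal B|\nabla\tilde v|^2=-2|D^2\tilde v|^2-2(1+\beta)\frac{\tilde v_y^2}{y^2},\qquad\mathcal B\tilde v_t^2=-2|\nabla\tilde v_t|^2,$$
and $\tilde v_t^2\le C\big(|D^2\tilde v|^2+\tilde v_y^2/y^2\big)$.

Let $\zeta$ be a cutoff which is independent of $y$ near $y=0$. For suitable large $K_1$ and $K_2$, the function
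$$\zeta^4\tilde v_t^2+K_1\zeta^2|\nabla\tilde v|^2+K_2\tilde v^2$$
is a bounded subsolution of $\mathcal B$. Thanks to the barrier $y^{-\beta}$, the maximum principle applies with no condition at $y=0$. This bounds $\tilde v_t$ and $\nabla\tilde v$ by universal constants.

Iterating gives universal bounds on all derivatives in $(x,t)$. Formula (8.1) then bounds the derivatives in $y$ and shows that $\tilde v_y=0$ at $y=0$. ∎
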